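\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\mathrm{Aut}}
\def\Pic{\mathrm{Pic}}
\def\Id{\mathrm{Id}}
\def\age{\mathrm{age}}
\def\ord{\mathrm{ord}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\FF{\mathbb{F}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\git{/\!/}

\title{Rational cscK surfaces and terminal K-moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the moduli space of polarised rational surfaces with a constant scalar curvature K\"ahler (cscK) metric. We prove that its components of dimension at least $13$ are of terminal type, hence terminal wherever they are $\Q$-Gorenstein, and that this fails in dimension $12$. We also classify the toric surfaces that carry a cscK metric, and decide at which of them the moduli space is of terminal type. This strengthens a theorem of Tipler about a finite cover of the moduli space near a foldable toric surface.
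\end{abstract}

\maketitle

\section{Introduction}

Automorphisms create singularities on coarse moduli spaces, and the birational study of these spaces starts by deciding how mild the singularities are. For curves and abelian varieties, Harris--Mumford and Tai did so by estimating the eigenvalues of automorphisms on deformation spaces \cite{HM,Tai}. Rational surfaces are less suited to this method: their automorphism groups may have positive dimension, and a stability condition is needed to get a separated moduli space. In this paper the condition will be the existence of a constant scalar curvature K\"ahler (cscK) metric.

The moduli space $\cM$ of cscK surfaces polarised by a K\"ahler class is a Hausdorff complex space, due to Fujiki--Schumacher \cite{FS} and Dervan--Naumann \cite{DN}. Its components of K\"ahler--Einstein del Pezzo surfaces are known explicitly \cite{OSS}. Zhang and Zhou recently obtained an algebraic moduli space with quotient singularities, for finite automorphism groups and polarisations in a controlled cone \cite{ZhangZhou}. At any rational surface, the theorem of Braun, Greb, Langlois and Moraga on reductive quotients \cite{BGLM} shows that $\cM$ is of klt type.

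The work closest to ours is Tipler's \cite{Tip}. He calls a smooth toric surface \emph{foldable} if its fan is preserved by a non-trivial rotation. He proves that such surfaces carry cscK metrics, and that near them $\cM$ is a finite quotient of a Gorenstein terminal toric variety \cite[Theorem 1.5]{Tip}. He then asks whether there are other toric cscK surfaces, and whether the finite quotient is itself terminal \cite[Remarks 1.4 and 1.6]{Tip}. We answer both questions, starting with the first. Let $S_6$ be the blow-up of $\P^2$ at its three torus fixed points.

\begin{proposition}\label{prop:intro}
A smooth projective toric surface carries a cscK metric in some K\"ahler class if and only if its automorphism group is reductive. This holds exactly for $\P^2$, $\P^1\times\P^1$, $S_6$ and the iterated toric blow-ups of $S_6$.
\end{proposition}

At some of these surfaces $\cM$ is not $\Q$-Gorenstein (Section \ref{sec:examples}). We therefore allow a boundary, as one does for klt type.

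\begin{definition}
A normal affine variety $Y$ is of \emph{terminal type} (resp. \emph{canonical type}) if $(Y,\Delta)$ is a terminal (resp. canonical) pair for some effective $\Q$-divisor $\Delta$. A complex space has this property at a point if its germ there is a germ of such a variety.
\end{definition}

A space of terminal type is smooth in codimension two, and it has terminal singularities wherever it is $\Q$-Gorenstein. Our main result needs neither a symmetry nor a torus action, and its second part is about $\cM$ itself.

\begin{theorem}\label{theo:main}
Let $(X,\Om)$ be a polarised cscK rational surface, with moduli point $[X]\in\cM$.
\begin{enumerate}
\item[(i)] Near $[X]$, the space $\cM$ is a finite quotient of an affine toric variety of terminal type.
\item[(ii)] If $\dim_{[X]}\cM\geq 13$, then $\cM$ is of terminal type at $[X]$.
\item[(iii)] The bound is optimal: for some $(X,\Om)$, the germ of $\cM$ at $[X]$ is that of $\C^{10}\times(\C^2/\pm1)$ at the origin.
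\end{enumerate}
\end{theorem}

Let $\rho$ be the Picard rank of $X$. A component whose general member has no vector field has dimension $2\rho-10$, so for such a component the hypothesis in (ii) reads $K_X^2\leq-2$.

At toric points we obtain a complete answer, whatever the dimension. We call $X$ \emph{balanced} if the weights of the torus $\Aut^0(X)$ on $H^1(X,TX)$ generate the whole real character space as a convex cone.

\begin{theorem}\label{theo:toric}
Let $(X,\Om)$ be a polarised cscK toric surface with fan $\Sigma$ in $N_\R$, and let $H\subset\Aut(N,\Sigma)$ be the stabiliser of $\Om$. Then $\cM$ is of canonical type at $[X]$. It is of terminal type except in the following cases, where it is singular in codimension two:
\begin{enumerate}
\item[(a)] $X$ is balanced, $\rho=7$ and $H\neq1$;
\item[(b)] $X$ is balanced, $\rho=8$, and $H$ contains $-\Id$ or a reflection that is diagonal in some basis of $N$;
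\item[(c)] $X$ is not balanced, $\dim_{[X]}\cM=5$ and $H\neq1$. This forces $\rho\in\{10,11\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:foldable}
At a foldable surface, $\cM$ is $\Q$-Gorenstein with canonical singularities, and these are terminal if $\rho\notin\{7,8\}$. The quotient $W/\Aut(N,\Sigma)$ of \cite[Theorem 1.5]{Tip} is terminal if and only if $\rho\notin\{7,8\}$.
\end{corollary}

\begin{remark}
The local model in \cite{Tip} is written with the whole group $\Aut(N,\Sigma)$, which corresponds to an invariant polarisation. In general one divides only by $H$. Our arguments apply to every subgroup.
\end{remark}

Here is an outline of the proof of Theorem \ref{theo:main}. The main step concerns a non-trivial automorphism of finite order of a rational surface without vector fields. We show that its age on $H^1(X,TX)$ exceeds $1$ if it acts trivially on $\Pic(X)$, or if $\rho\geq12$. When the automorphism preserves a ruling, we find enough eigenvalues in the normal bundles of the fibre components. Otherwise we use the equations of del Pezzo surfaces. Applied to deformations of $X$, which need not be cscK, this controls the automorphisms that commute with $\Aut^0(X)$. The others permute many weight spaces, and are handled with logarithmic forms.

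Section \ref{sec:background} collects the deformation theory we need. Proposition \ref{prop:intro} is proved in Section \ref{sec:toric}, and the age estimates in Section \ref{sec:ages}. The two theorems and the corollary are proved in Section \ref{sec:moduli}. Section \ref{sec:discussion} lists what remains open.

\subsection*{Notations}
Surfaces are smooth and projective over $\C$, and $\FF_e$ is the $e$-th Hirzebruch surface. We follow \cite{CLS} for toric geometry and \cite{KM} for pairs. A torus $T$ has Lie algebra $\mathfrak t$, character lattice $M$ and cocharacter lattice $N$. The normal bundle of a curve $C$ is $N_C$.

Let $g$ be of finite order and act on a vector space $U$ with eigenvalues $e^{2\pi i\alpha_j}$, $0\leq\alpha_j<1$. The $\alpha_j$ are its \emph{angles}, and $\age(g,U)=\sum\alpha_j$. Formulas for angles are read modulo $1$. The angles of a representation induced from a subgroup of index $\ell$ in $\langle g\rangle$ form cosets of $\frac1\ell\Z/\Z$. Each coset has sum at least $\frac{\ell-1}2$ and contains an angle $\geq1-\frac1\ell$.

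\section{Background on rational surfaces and their moduli}\label{sec:background}

\subsection{Local moduli of polarised cscK rational surfaces}
A rational surface satisfies $H^2(X,TX)=0$ and $\chi(TX)=10-2\rho$.

\begin{proposition}\label{prop:model}
Let $(X,\Om)$ be a polarised cscK rational surface. Set $V=H^1(X,TX)$, and let $G\subset\Aut(X)$ be the stabiliser of $\Om$. Then the germ $(\cM,[X])$ is isomorphic to $(V\git G,0)$. Unless $X$ is $\P^2$ or $\P^1\times\P^1$, the group $T=\Aut^0(X)$ is a torus of dimension at most $2$ and of finite index in $G$, and $\dim V=2\rho-10+\dim T$.
\end{proposition}

\begin{proof}
The group $G$ is reductive, and the chart of $\cM$ built in \cite[Section 3]{DN} is the GIT quotient by $G$ of the polarised Kuranishi space. As $h^{0,1}=h^{0,2}=h^2(TX)=0$, this space is a neighbourhood of $0$ in $V$; compare \cite[Proposition 2.3]{Tip}.

If $\Aut^0(X)$ is not a torus, then $\mathrm{SL}_2$ acts non-trivially on $X$. If $X\neq\P^2$, the action descends along a birational morphism $X\to\FF_e$. It has no fixed point on $\FF_e$, because the tangent representation would preserve the fibre direction and so be trivial. Hence $X=\FF_e$, and reductivity gives $e=0$.
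\end{proof}

The two excluded surfaces are rigid, and we leave them aside when studying $\cM$.

\begin{lemma}\label{lem:nearby}
Let $g\in G\setminus\{1\}$ commute with $T$ and fix a vector $v\in V$ with finite stabiliser in $T$. Then $g$ has finite order and acts non-trivially on a rational surface $X_v$ of Picard rank $\rho$ without vector fields, and
$$\age(g,V)=\age(g,H^1(X_v,TX_v)).$$
If $g\in T$, it acts trivially on $\Pic(X_v)$.
\end{lemma}

\begin{proof}
The stabiliser of $v$ in $G$ is finite, so $g$ lies in a maximal compact subgroup $K$. A $K$-invariant metric yields a Kuranishi family over a ball in $V$ which is, as a smooth $K$-manifold, the product of $X$ and the ball. Rescale $v$ to make it small, and let $X_v$ be the fibre over $v$. It is rational by Castelnuovo's criterion. The family is complete at $v$, so the Kodaira--Spencer map $V\to H^1(TX_v)$ is onto. This map is $g$-equivariant and kills the tangent space to $K\cdot v$, hence $\mathfrak t\cdot v$. Thus $h^1(TX_v)\leq2\rho-10$, which forces $H^0(TX_v)=0$ and $H^1(TX_v)\simeq V/\mathfrak t\cdot v$. Finally $g$ acts trivially on $\mathfrak t\cdot v$, and $T$ acts trivially on $H^2(X,\Z)$.
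\end{proof}

\subsection{Blow-ups and rulings}
Let $\tilde X\to X$ be the blow-up of a finite set $O$. The direct image of $T\tilde X$ is $\mathcal I_O\cdot TX$ and the higher ones vanish. This gives an equivariant exact sequence
\begin{equation}\label{eq:blowup}
0\to H^0(T\tilde X)\to H^0(TX)\to\bigoplus_{p\in O}T_pX\to H^1(T\tilde X)\to H^1(TX)\to0.
\end{equation}
If $O$ is an orbit of length $\ell$ of an automorphism $g$ of order $n>1$, the middle term consists of two cosets. It has at least $\ell$ non-zero angles, and its age is at least $\max(\ell-1,\ell/n)$.

If $X$ is toric with boundary curves $D_i$, we also have
\begin{equation}\label{eq:toric}
0\to\mathfrak t\otimes\cO_X\to TX\to\bigoplus_iN_{D_i}\to0.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\Lambda\neq1$ be a subgroup of the torus of $\FF_e$, and let $X\to\FF_e$ be a $\Lambda$-equivariant birational morphism with $\rho(X)\geq3$. Let $\nu$ be the number of non-trivial characters of $\Lambda$ in $H^1(TX)$ minus their number in $H^0(TX)$, with multiplicities. Then $\nu\geq\rho-6$ if $\Lambda$ is finite cyclic, and $\nu\geq\rho-5$ if $\Lambda\simeq\C^*$.
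\end{lemma}

\begin{proof}
Apply \eqref{eq:toric} to $\FF_e$. The two sections have dual normal bundles $L^{\pm1}$, and $\chi(L^{-1})=-\chi(L(-0-\infty))^*$ as virtual representations, by Serre duality. After cancellation in the count, four characters remain: the fibres of $L$ at $0$ and $\infty$, and one for each invariant fibre of the ruling. Up to sign, they are the weights of the action on the four boundary curves. So $\nu(\FF_e)\geq-4$, with equality only if the fixed points of $\Lambda$ are isolated. By \eqref{eq:blowup}, each of the $\rho-2$ blown-up points adds at least $1$, and an isolated fixed point adds $2$.
\end{proof}

A \emph{ruling} is a morphism $\pi:X\to B=\P^1$ with general fibre $\P^1$. Let $Z\subset B$ be the set of points $b$ whose fibre $F_b$ is singular, and set
$$V_b=\bigoplus_{C\subset F_b}H^1(N_C),\qquad Q=H^1(TB(-Z))=\mathrm{coker}\Big(H^0(TB)\to\bigoplus_{b\in Z}T_bB\Big).$$

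\begin{lemma}\label{lem:ruling}
Let $g$ be an automorphism of finite order that preserves the ruling. Then $Q\oplus\bigoplus_bV_b$ is a direct summand of the $\langle g\rangle$-module $H^1(TX)$. If $S_1,S_2$ are disjoint invariant sections, the same holds for $H^1(N_{S_1})\oplus H^1(N_{S_2})\oplus\bigoplus_bV_b$.
\end{lemma}

\begin{proof}
Let $D$ be the reduced union of the singular fibres, together with $S_1+S_2$ in the second case. Consider the exact sequences
\begin{gather}
0\to TX(-\log D)\to TX\to\bigoplus_{C\subset D}N_C\to0,\label{eq:log}\\
0\to\mathcal L\to TX(-\log D)\to\pi^*(TB(-Z))\to0.\label{eq:base}
\end{gather}
The line bundle $\mathcal L$ has degree $2$ or $0$ on a general fibre. By Serre duality and restriction to such a fibre, $H^2$ vanishes for all terms of \eqref{eq:base}. So both sequences give surjections on $H^1$. In the first case $H^0(N_C)=0$ for all $C\subset D$, so $H^1(TX(-\log D))$ injects in $H^1(TX)$.
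\end{proof}

We will compute $V_b$ one blow-up at a time. Suppose a centre $p$ lies on a fibre that is already singular. For each fibre component $C$ through $p$, the blow-up replaces the negative bundle $N_C$ by $N_C(-p)$. This adds the line $N_{C,p}$ to $H^1(N_C)$. A non-fixed orbit of such centres therefore adds a non-zero representation induced from a proper subgroup.

If $p$ is fixed by $g\neq1$, we call \emph{contribution} of $p$ the sum $\kappa(p)$ of the angles of these one or two lines. It is positive unless $p$ lies on a horizontal curve of fixed points. If $p$ lies only on components of multiplicity one, then $\kappa(p)$ is congruent to the angle of $g$ on $T_bB$.

\section{Toric cscK surfaces}\label{sec:toric}

\subsection{Classification}
Let $X$ be toric, with boundary curves $D_1,\dots,D_r$ in cyclic order and $b_i=-D_i^2$. Recall that $\sum b_i=3r-12$. By \eqref{eq:toric}, $\Aut^0(X)$ is a torus if and only if all $b_i\geq1$.

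\begin{lemma}\label{lem:hexagon}
All $b_i$ are positive if and only if there is a toric birational morphism $X\to S_6$.
\end{lemma}

\begin{proof}
The existence of the morphism clearly implies positivity. Conversely, if all $b_i\geq1$, then $r\geq6$, with equality only for $S_6$. For $r>6$ it suffices by induction to find a $(-1)$-curve $D_i$ with $b_{i\pm1}\geq2$.

Suppose there is none. Then two adjacent $(-1)$-curves exist, and they form a fibre of a toric ruling. The other invariant fibre $F$ has $r-4\geq3$ components, so it does not contain two adjacent $(-1)$-curves. Starting from either end of $F$, the first component of maximal multiplicity is a $(-1)$-curve. It must therefore meet one of the two toric sections, and that section is a $(-1)$-curve. Hence $F$ is reduced, its $b_i$ are $1,2,\dots,2,1$, and both sections are $(-1)$-curves. Then $\sum b_i=2r-6$, which gives $r=6$.
\end{proof}

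\subsection{Existence of cscK metrics}
Let $P$ be the moment polygon of a K\"ahler class, $d\sigma$ the lattice measure on $\partial P$, and $\bar s=\sigma(\partial P)/\mathrm{Area}(P)$. Set
$$\mathcal F_P(f)=\int_{\partial P}f\,d\sigma-\bar s\int_Pf.$$
By Donaldson's theorem \cite[Theorem 1]{Don}, the class contains a cscK metric if $\mathcal F_P$ vanishes on affine functions and is positive on all other convex functions. For positivity we will decompose $P$ into cones, as Zhou and Zhu do \cite{ZhouZhu}, with a separate estimate for short edges. The surface $S_6$ itself is treated in \cite{WZ}.

\begin{proof}[Proof of Proposition \ref{prop:intro}]
Reductivity is necessary by the Matsushima--Lichnerowicz theorem. The proof of Proposition \ref{prop:model} and Lemma \ref{lem:hexagon} give the list. It remains to find a cscK class on a toric surface $X$ dominating $S_6$.

Consider the hexagon $P_0=\{0\leq x,y\leq3,\ 1\leq x+y\leq4\}$. It has a symmetry of order $3$ about $o=(\frac43,\frac43)$, and $\bar s=\frac{18}{13}$. Let $\phi(P)\in M_\R$ be the restriction of $\mathcal F_P$ to linear functions. By symmetry $\phi(P_0)=0$. Replace the inequality $1\leq x+y$ by $a\leq x+y$ to get a hexagon $P(a)$. Then
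$$\frac{d}{da}\Big|_{a=1}\mathcal F_{P(a)}\big(x+y-\tfrac83\big)=\frac83-\frac{18}{13}\cdot\frac53=\frac{14}{39}.$$
The differential of $\phi$ at $P_0$, on the space of hexagons, thus has a non-zero image that is invariant under the rotation. So it is onto.

Fix a polygon $P_X$ whose normal fan is that of $X$. For hexagons $P'$ near $P_0$ and $\ep\geq0$, the vertices of $P'+\ep P_X$ depend linearly on $\ep$ and on the support numbers of $P'$. So $\phi(P'+\ep P_X)$ is a rational function of these, regular at $(P_0,0)$. The implicit function theorem gives polygons $P=P'_\ep+\ep P_X$ with $\phi(P)=0$ that tend to $P_0$. For $\ep>0$ they define K\"ahler classes on $X$.

Take $o$ as origin, and let $f$ be convex with $f\geq f(0)=0$. If $\lambda_i$ is the lattice distance from $0$ to the edge $E_i$, then
$$\int_Pf=\sum_i\lambda_i\int_0^1t\int_{E_i}f(tz)\,d\sigma(z)\,dt.$$
For the six edges coming from $P_0$ we have $\lambda_i\leq\frac53+o(1)$. As $f(tz)\leq tf(z)$, the $i$-th term is at most $(\frac59+o(1))\int_{E_i}f$.

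For the other edges, $\lambda_i$ is bounded and $\sigma(E_i)\to0$. Fix a small $\delta>0$ with $\delta\lambda_i\leq\frac12$. The range $t\geq1-\delta$ gives at most $\frac12\int_{E_i}f$. By the mean value inequality, $f\leq C\int_Pf$ on $(1-\delta)P$, with $C$ independent of $f$ and $\ep$. So the range $t\leq1-\delta$ gives $o(1)\int_Pf$.

Altogether $\bar s\int_Pf\leq(\frac{10}{13}+o(1))\int_{\partial P}f\,d\sigma$, uniformly in $f$. Hence Donaldson's theorem applies for small $\ep$.
\end{proof}

\section{Ages of automorphisms of rational surfaces}\label{sec:ages}

In this section $X$ is a rational surface with $H^0(TX)=0$, not assumed to be cscK, and $g$ is an automorphism of finite order $n>1$. We write $V=H^1(TX)$ and $a(X)=\age(g,V)$. A \emph{fixed curve} is a curve of fixed points of $g$. Two fixed curves never meet.

\subsection{Automorphisms acting trivially on the Picard group}

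\begin{lemma}\label{lem:chain}
Let $C_0,\dots,C_{s+1}$ be a normal crossing chain of invariant smooth rational curves, with $C_1+\dots+C_s$ negative definite. If $C_0$ and $C_{s+1}$ are fixed curves of self-intersection at most $-2$, then $g$ has age $>1$ on $\bigoplus_{i=0}^{s+1}H^1(N_{C_i})$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta>0$ be the normal angles of $C_0$ and $C_{s+1}$. The two extreme summands have age at least $\alpha$ and $\beta$. So it suffices to show that the others have total age at least $1-\beta$.

Contracting a $(-1)$-curve among $C_1,\dots,C_s$ does not increase this total, and does not change $\beta$. We may thus assume $C_i^2\leq-2$ for $1\leq i\leq s$. We still have $s\geq1$, since fixed curves are disjoint. Let $w_i$ be the angle of $g$ along $C_i$ at $p_i=C_{i-1}\cap C_i$, and set $w_0=0$. The normal angle of $C_i$ at $p_i$ is $-w_{i-1}$. Then $H^1(N_{C_i})$ contains the line $N_{C_i}(p_i)|_{p_i}$, of angle $w_i-w_{i-1}$. The sum of these $s$ angles is congruent to $w_s\equiv-\beta$, so it is at least $1-\beta$.
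\end{proof}

\begin{proposition}\label{prop:trivial}
If $g$ acts trivially on $\Pic(X)$, then $a(X)>1$.
\end{proposition}

\begin{proof}
Choose a birational morphism $X\to\FF_e$. Every negative curve is invariant, so the morphism is equivariant and its centres are fixed points. The ruling is preserved. We use Lemma \ref{lem:ruling} throughout.

Suppose first that $g$ acts trivially on $B$. On $\FF_e$ it fixes two disjoint sections $S_1,S_2$, and it lies in the $\C^*$ that fixes them. This $\C^*$ does not lift to $X$, so some centre is off $S_1\cup S_2$. The first one is a node of a reduced chain, with angles $\alpha$ and $1-\alpha$, and it contributes $1$. It is still fixed by $\C^*$. So there is a second centre off $S_1\cup S_2$. It lies on a singular fibre and its contribution is positive.

Suppose now that $g$ fixes only $0$ and $\infty$ in $B$, so that $Z\subset\{0,\infty\}$. Contract each singular fibre down to two components, to get $X\to X_1$. Choose a negative section $S_1$ of $X_1$. Contracting the components that miss $S_1$ presents $X_1$ as the blow-up of some $\FF_{e'}$, $e'\geq1$, at one or two points off $S_1$ in distinct fibres. The sections through these points and disjoint from $S_1$ form a non-empty affine space, so one of them, $S_2$, is invariant. Hence $X_1$ is toric with boundary $S_1+S_2+F_0+F_\infty$, and $g$ lies in its torus.

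Call a fibre component \emph{marked} if it is a fixed curve and contains a centre of $X\to X_1$. It has self-intersection at most $-2$ in $X$. A centre on no marked component is an isolated fixed point of $g$, so it is fixed by any torus commuting with $g$. If one fibre has two marked components, we apply Lemma \ref{lem:chain} to the chain joining them in that fibre.

Otherwise each marked component is a boundary curve of a toric blow-up of $X_1$, and so defines a ray. If these rays were contained in a line, the corresponding $\C^*$ would fix every centre and lift to $X$. So there are two marked components, whose rays span a strictly convex cone. The boundary curves with rays inside this cone form a contractible chain. Its preimage in $X$ contains a chain joining the marked components, and Lemma \ref{lem:chain} applies again.
\end{proof}

\subsection{Automorphisms preserving a ruling}

\begin{lemma}\label{lem:fibre}
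Suppose that $g$ preserves a ruling and acts on $T_bB$ with angle $\theta\neq0$. If $F_b$ is obtained from a smooth fibre by at least five blow-ups of fixed points, then $\age(g,V_b)>2\theta$.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\dots$ be the centres. As $\kappa(p_5)>0$, it suffices to prove $\kappa(p_2)+\kappa(p_3)+\kappa(p_4)\geq2\theta$. We have $\kappa(p_2)\geq\theta$, so we are done if $p_3$ or $p_4$ lies only on components of multiplicity one. Otherwise $p_2$ is the node, with angles $\alpha\leq\beta$, and $p_3,p_4$ lie over it. It is then enough to check that $\kappa(p_3)\geq\beta$ and $\kappa(p_4)\geq\alpha$.

When a node with distinct angles $\alpha,\beta$ is blown up, the fixed points of the exceptional curve are two nodes, with angles $(\alpha,\beta-\alpha)$ and $(\beta,\alpha-\beta)$. When $\alpha=\beta$, the exceptional curve is fixed with normal angle $\alpha$. In both cases each of its fixed points contributes at least $\max(\alpha,\beta)$. This gives $\kappa(p_3)\geq\beta$. If $\alpha<\beta$, then $p_4$ is either the other node or lies over the node $p_3$, so $\kappa(p_4)\geq\alpha$. If $\alpha=\beta$, then $p_3$ has angles $(0,\alpha)$, and each possible $p_4$ lies on a component whose normal angle at $p_4$ is $\alpha$.
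\end{proof}

\begin{proposition}\label{prop:ruled}
If $\rho\geq12$ and $g$ preserves a ruling, then $a(X)>1$.
\end{proposition}

\begin{proof}
Suppose $a(X)\leq1$. Replacing $g$ by a power, we may assume that all its non-trivial powers of smaller order have age $>1$. Let $X\to Y$ be an equivariant relatively minimal model over $B$ \cite{DI}. The singular fibres of $Y$ are conics, that is, unions of two $(-1)$-curves, and some power of $g$ exchanges their components. If there is none, then $Y=\FF_e$ and $g$ lies in a maximal torus of $\Aut^0(Y)$.

\smallskip
\emph{Step 1: if $\ell>1$ divides $n$, no angle of $V$ is $\geq1-\frac1\ell$.} We may take $\ell$ prime. If $\ell<n$, such an angle would give $\age(g^\ell,V)\leq\ell\,a(X)-(\ell-1)\leq1$, which is excluded. If $\ell=n$, it suffices to find three non-zero angles. For $Y=\FF_e$ they are provided by Lemma \ref{lem:count}.

So let $Y$ have $k>0$ singular fibres. Then $n=2$, and near a node $g$ is $(x,y)\mapsto(y,x)$, so $g$ acts trivially on $B$. The quotient $Y/g$ is a Hirzebruch surface, and the branch curve $R$ is a smooth double cover of $B$ with $k$ ramification points. Adjunction gives $R^2=2k$. The invariant part of $\chi(TY)=6-2k$ is therefore $6-\chi(N_R)=4-\frac{3k}2$, and the anti-invariant part is $2-\frac k2$. By \eqref{eq:blowup} and $k\leq\rho-2$, the number of non-zero angles of $V$ is at least
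$$\tfrac k2-2+(\rho-2-k)\geq\tfrac\rho2-3\geq3.$$
This proves the claim. It also shows that $n\neq2$.

\smallskip
\emph{Step 2: the fibres.} By Step 1, $V$ contains no non-zero representation induced from a proper subgroup. So every fibre component with $C^2\leq-2$ is invariant. Moreover, whatever the order of the blow-ups in $X\to Y$, a non-fixed orbit is never blown up on a singular fibre. Hence the non-invariant singular fibres of $X$ are conics, and an invariant fibre has one of three types:
\begin{itemize}
\item[(F)] it comes from a smooth fibre by blow-ups of fixed points, possibly none;
\item[(O)] it comes from a smooth fibre by blowing up one orbit of length $\ell\geq2$;
\item[(C)] it is a conic whose components are exchanged by $g$.
\end{itemize}
Indeed, a non-fixed orbit must be the first centre in its fibre. It is then the only one, since a fixed centre could be blown up before it.

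In type (O), let $\theta_b$ be the angle on $T_bB$. The angles of $V_b$ are $\theta_b+j/\ell$ for $1\leq j<\ell$. Their sum is at least $(\ell-1)(\ell-2)/2\ell$, so $\ell\leq4$.

Let $m$ be the order of $g$ on $B$. If $m=1$, Step 1 excludes type (O). Type (C) is excluded too, as $g$ would act on the tangent space at the node by $(x,y)\mapsto(\lambda y,x/\lambda)$ and have order $2$. Then Proposition \ref{prop:trivial} gives a contradiction.

So $m\geq2$. Let $g$ fix $0,\infty\in B$ with angles $\theta$ and $1-\theta$. Let $k_b+1$ be the number of components of $F_b$, and $q$ the number of orbits of non-invariant singular fibres. Then
$$k_0+k_\infty+mq=\rho-2\geq10.$$

\emph{Step 3: the case $q\geq1$.} Each of these orbits gives $\bigoplus_{b\in Z}T_bB$ the angles $j/m$, $0\leq j<m$, while $H^0(TB)$ has angles $0,\theta,1-\theta$. By Step 1, $1-\frac1m$ is not an angle of $Q$. So one invariant fibre is smooth, say $F_\infty$, and either $q=1$ or $m=q=2$. Also $\frac{m-3}2\leq\age(g,Q)\leq1$. Thus $mq\leq5$ and $k_0\geq5$, and $F_0$ has type (F). Lemma \ref{lem:fibre} gives the contradiction
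$$a(X)>\Big(\frac{m-1}2+\theta-1\Big)+2\theta\geq\frac{m-3}2+\frac3m\geq1.$$

\emph{Step 4: the case $q=0$.} We may assume $k_0\geq5$. Then $F_0$ has type (F) and $\age(g,V_0)>2\theta$, so $\theta<\frac12$. By Proposition \ref{prop:trivial}, $F_\infty$ does not have type (F).

If $F_\infty$ had type (C), it would be the only singular fibre of $Y$. For a section $S$ of $Y$, the class $gS-S$ would be a component of $F_\infty$ plus a multiple of the fibre class, and would have square $-1$. But $(gS-S)^2=2S^2-2\,S\cdot gS$ is even.

So $F_\infty$ has type (O). The angles of $V_\infty$ form a coset with $1-\theta$ removed, so Step 1 gives $\theta\leq\frac1\ell$. Their sum is then $(\ell-1)(\frac12-\theta)$. If $\ell\geq3$, we get $a(X)>1$.

Finally let $\ell=2$. Choose a toric structure on $Y=\FF_e$ with $g=(-1,e^{2\pi i\theta})$, in which the sections $S_1,S_2$ have rays $(\pm1,0)$ and $F_\infty$ has ray $(0,-1)$. At $S_i\cap F_\infty$, the section has normal angle $\frac12$ and tangent angle $-\theta$. If $S_i^2\leq-2$ in $X$, then $H^1(N_{S_i})$ has the angle $\frac12-\theta$, and again $a(X)>1$.

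So $S_i^2\geq-1$ for $i=1,2$. As long as the centres over $0$ lie on $S_1\cup S_2$, the components of $F_0$ have consecutive rays $(j,1)$, and these inequalities force $|j|\leq1$. As $k_0\geq5$, there is a first centre $p$ over $0$ that is off $S_1\cup S_2$. The component $(j,1)$ is rotated by the angle $\frac12-j\theta\neq0$, so $p$ is a node, and it lies on the component $j=0$. Then $\frac12$ is an angle of $V_0$. Since $n$ is even, this contradicts Step 1.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:age}
If $\rho\geq12$, then $a(X)>1$.
\end{proposition}

\begin{proof}
By the equivariant minimal model program \cite{DI} and Proposition \ref{prop:ruled}, we may assume that $X$ maps equivariantly onto a del Pezzo surface $Y$ with $\Pic(Y)^g\simeq\Z$. Let $d=K_Y^2$. At least $d+2$ points are blown up in $X\to Y$. We use the classical descriptions of del Pezzo surfaces in \cite[Chapters 8 and 9]{Dol}.

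Suppose $d\geq6$, so that $Y$ is $\P^2$, $\P^1\times\P^1$ or $S_6$. The representation $H^0(TY)$ is self-dual of dimension $2d-10$, so its age is at most $d-5$. If no fixed point of $Y$ is blown up, \eqref{eq:blowup} gives $a(X)\geq\frac{d+2}2-(d-5)>1$. Otherwise we blow up a fixed point first. For $\P^2$ this gives an invariant ruling. For $\P^1\times\P^1$ the blow-up contracts equivariantly to $\P^2$, which was just treated. For $S_6$, the automorphism rotates the hexagon of $(-1)$-curves with order $6$, so the point is off the hexagon and we obtain a del Pezzo surface of degree $5$.

We may thus assume $d\leq5$. Minimality will be used only for $d=3$. Now $H^0(TY)=0$, and \eqref{eq:blowup} gives
\begin{equation}\label{eq:slack}
a(X)\geq a(Y)+\frac{d+2}{n}.
\end{equation}
We are done if $n<d+2$ or $a(Y)\geq1$.

\emph{Degree $5$.} Here $\Aut(Y)=\mathfrak S_5$, so $n\leq6$.

\emph{Degree $4$.} Let $B$ be the pencil of quadrics through $Y$, and $Z\subset B$ its five singular members. Then $H^1(TY)\simeq H^1(TB(-Z))$. The order $m$ of $g$ on $B$ satisfies $m\leq5$ and $n\leq2m$. If $m\leq2$, then $n\leq4$. If $m=3$, both fixed points belong to $Z$ and $a(Y)=1$. If $m\geq4$, then \eqref{eq:slack} gives $a(X)\geq\frac{m-3}2+\frac3m>1$.

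\emph{Degree $3$.} We have $n\leq12$, since $\Aut(Y)\subset W(E_6)$. The space $H^1(TY)$ is the degree $3$ part of the Jacobian ring, which is dual to the degree $1$ part. So its eigenvalues are those of a suitable lift of $g$ to $\C^4$.

If these are distinct, then $a(Y)\geq6/n$. We are done if the first blown-up orbit is not a fixed point. If it is, its two angles are distinct and non-zero, and $a(X)\geq(6+3+4)/n>1$.

Otherwise $g=\mathrm{diag}(1,1,\lambda,\mu)$ fixes a line of $\P^3$ pointwise. By minimality the line is not in $Y$, so the equation of $Y$ is invariant. By smoothness, for each $i$ the equation contains a monomial $x_i^2x_j$. Hence $\lambda^2,\mu^2\in\{1,\lambda^{-1},\mu^{-1}\}$. It follows that $n\leq4$, or that $n=6$ and $1,\lambda,\mu$ are distinct. In the latter case $a(X)\geq\frac36+\frac56$.

\emph{Degree $2$.} The Geiser involution has $n=2$. Any other $g$ acts non-trivially on the branch quartic $C$, and $H^1(TY)\simeq H^1(TC)\simeq\mathrm{Sym}^2U$ with $U=H^1(\cO_C)$. We check that $a(Y)\geq1$, a special case of the estimates in \cite{HM}. Write the eigenvalues on $U$ as $\ep_je^{2\pi ix_j}$, with $\ep_j=\pm1$ and $0\leq x_j<\frac12$, and suppose $a(Y)<1$. Then $2\sum x_j<1$. If the signs were not all equal, two mixed products would have angle $\geq\frac12$. So they are equal, and $4\sum x_j<1$. Since $U\oplus\bar U=H^1(C,\C)$, the numbers $e^{\pm2\pi ix_j}$ form a Galois stable set, and they have positive real part. Thus each $x_j$ is $0$ or $\frac16$, and $g$ acts on $\P^2$ as a homology of order $6$. This is impossible, as a general line through its centre meets $C$ in at most four points.

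\emph{Degree $1$.} Write $Y$ as $y^2=x^3+f_4x+f_6$ for binary forms $f_4,f_6$. Then $\Aut(Y)$ is the stabiliser of $(f_4,f_6)$ in $\mathrm{GL}_2$, and $H^1(TY)\simeq(\mathrm{Sym}^4\oplus\mathrm{Sym}^6)/\mathfrak{gl}_2$. The Bertini involution $-\Id$ has $n=2$. Any other scalar acts non-trivially on one summand, with order $2$ or $3$, so $a(Y)\geq\frac53$.

Otherwise let $m\geq2$ be the order of $g$ on $\P^1$. The discriminant has degree $12$ and at most double roots, so $m\leq12$. The angles on $\mathrm{Sym}^4$ and $\mathrm{Sym}^6$ are progressions of lengths $5$ and $7$ whose step has order $m$. For $m\geq7$ their sum is at least $(10+21)/m>2$. For $m\leq6$ it is at least $(\lfloor\frac5m\rfloor+\lfloor\frac7m\rfloor)\frac{m-1}2\geq\frac52$. As $\mathfrak{gl}_2$ has age $1$, we get $a(Y)>1$.
\end{proof}

\section{The local cscK moduli around a rational surface}\label{sec:moduli}

\subsection{Singularities}
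Let $Y$ be a normal affine variety and $E$ a prime divisor over it. In the spirit of de Fernex and Hacon \cite{dFH}, set
$$A_Y(E)=\sup\Big\{1-\tfrac1k\ord_E\,\xi\ \Big|\ k\geq1,\ 0\neq\xi\in H^0(Y,-kK_Y)\Big\},$$
where $\xi$ is seen as a rational section of $-kK$ on a model containing $E$.

\begin{lemma}\label{lem:boundary}
Let $Y$ be a finite quotient of an affine toric variety. If $A_Y(E)>1$ (resp. $\geq1$) for all exceptional $E$, then $Y$ is of terminal (resp. canonical) type.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_kH^0(Y,-kK_Y)$ is the invariant part of the section algebra of a Weil divisor on a toric variety, so it is finitely generated. Hence there is a degree $k\geq2$ in which all the suprema are attained. Take a resolution $Y'\to Y$, with exceptional divisors $E_i$, on which the moving part of $|-kK_Y|$ is free. For a general $\xi$, set $\Delta=\frac1k\mathrm{div}\,\xi$. Then $K_Y+\Delta\sim_\Q0$ pulls back to
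$$K_{Y'}+\tfrac1kD-\sum_i(A_Y(E_i)-1)E_i,$$
with $D$ smooth. The pair $(Y',\frac1kD)$ is terminal, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $f:Y'\to Y$ be a finite surjection of normal affine varieties. If a divisor $E'$ over $Y'$ lies above $E$ with ramification index $e$, then $A_Y(E)\geq A_{Y'}(E')/e$.
\end{lemma}

\begin{proof}
A section $\xi$ of $-kK_{Y'}$ is also a section of $-kf^*K_Y$. So the coefficients of its characteristic polynomial over $\C(Y)$ are sections $\xi_j$ of $-jkK_Y$. As $\xi$ is a root of this polynomial, $\ord_{E'}f^*\xi_j\leq j\,\ord_{E'}\xi$ for some $j$. We conclude with the Hurwitz formula $1-\frac1{jk}\ord_{E'}f^*\xi_j=e(1-\frac1{jk}\ord_E\xi_j)$.
\end{proof}

The next lemma is a version of the Reid--Tai criterion \cite{Reid,Tai} for diagonalisable groups.

\begin{lemma}\label{lem:diagonal}
Let $\Lambda$ be a diagonalisable group acting linearly on $U=\C^d$, such that the weights of $\Lambda^0$ generate its real character space as a cone. Suppose that every $h\in\Lambda\setminus\{1\}$ fixing a vector with finite stabiliser has age $>1$. Then $A_{U\git\Lambda}(E)>1$ for all exceptional $E$.
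\end{lemma}

\begin{proof}
The hypotheses imply that the action is faithful, so we may view $\Lambda$ in $(\C^*)^d$. Let $N_\R\subset\R^d$ be the span of its cocharacters, and denote by a bar the projection to $\R^d/N_\R$. Then $U\git\Lambda$ is the toric variety with lattice $N'=\{\bar\lambda\mid e^{2\pi i\lambda}\in\Lambda\}$ and cone $\sigma=\sum\R_+\bar e_i$. This cone is strictly convex by the assumption on the weights. Choose $J$ so that the $\bar e_j$, $j\in J$, represent each ray of $\sigma$ once. For $v\in\sigma$, linear programming duality lets us set
$$\psi(v)=\min\Big\{\sum_{j\in J}\lambda_j\ \Big|\ \lambda\in\R_+^J,\ \bar\lambda=v\Big\}=\max\big\{\langle w,v\rangle\ \big|\ \langle w,\bar e_j\rangle\leq1\text{ for }j\in J\big\}.$$

Let $v\in\sigma\cap N'$ be non-zero with $\psi(v)\leq1$. The minimum is attained at some $\lambda$ whose support $I$ indexes linearly independent vectors $\bar e_i$. The element $h=e^{2\pi i\lambda}\in\Lambda$ fixes $\sum_{i\notin I}e_i$, whose stabiliser is finite because $N_\R\cap\R^I=0$. As $h$ has age at most $1$, it is trivial, and $v=\bar e_j$ for some $j\in J$. So the $\bar e_j$ are primitive, and $\psi>1$ at all other non-zero lattice points of $\sigma$.

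Take a smooth subdivision of $\sigma$ on whose cones $\psi$ is linear, and let $w$ be the rational linear form equal to $\psi$ on a given maximal cone. For suitable $k$ there is a rational section $\xi$ of $-kK$ with order $k(1-\langle w,u\rangle)$ along the toric divisor of each primitive vector $u$. It is regular on $U\git\Lambda$. On the smooth chart of the chosen cone, $\xi^{-1}$ is a regular pluricanonical form vanishing on the exceptional toric divisors. So $\xi$ has a pole along every exceptional $E$ whose centre meets this chart.
\end{proof}

The last lemma treats automorphisms that act non-trivially on the lattice. For related results on canonical singularities, see \cite[Theorem 2.17]{GHS} and the appendix of \cite{Ma}.

\begin{lemma}\label{lem:lattice}
Let $\gamma$ be an automorphism of order $e$ of an affine toric variety $W$ that preserves the open orbit. Let $c(\gamma)$ be the rank of $\gamma-1$ on the character lattice. If $\gamma$ fixes pointwise a divisor $E$ over $W$, then $A_W(E)\geq e\,c(\gamma)/2$.
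\end{lemma}

\begin{proof}
At a general point of $E$ on an equivariant model, choose coordinates $(s,y)$ with $E=\{s=0\}$, $\gamma^*y=y$ and $\gamma^*s=\zeta s$, where $\zeta$ has order $e$. The translation invariant $1$-forms on the open orbit have a basis $(\eta_i)$ with $\gamma^*\eta_i=\zeta^{j_i}\eta_i$ and $0\leq j_i<e$. This representation is real, so $\sum j_i=e\,c(\gamma)/2$. In the frame $(ds/s,dy)$, the coefficients of $\eta_i$ are regular, hence divisible by $s^{j_i}$. The anticanonical section $\xi=(\bigwedge\eta_i)^{-1}$ is regular on $W$, and $1-\ord_E\xi\geq\sum j_i$.
\end{proof}

\subsection{The toric GIT quotient}
We return to the notations of Proposition \ref{prop:model}. Set $W=V\git T$, and let $\Gamma$ be the finite image of $G$ in $\Aut(W)$. Then $\cM$ is locally $W/\Gamma$. Let $L\subset M_\R$ be the largest linear subspace of the cone generated by the weights of $V$. Invariant monomials involve only the weights in $L$. If $X$ is balanced, which includes the case $T=1$, then $L=M_\R$ and $\dim W=2\rho-10$.

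If $\dim T=2$, then $X$ is toric. By Lemma \ref{lem:hexagon} and \eqref{eq:blowup}, the weights of $V$ are the tangent weights at the centres of $X\to S_6$. Each centre gives a basis of $M$.

\begin{proposition}\label{prop:W}
The variety $W$ is toric, and $A_W(E)>1$ for all exceptional $E$.
\end{proposition}

\begin{proof}
If $X$ is balanced, Lemma \ref{lem:nearby} and Proposition \ref{prop:trivial} allow us to apply Lemma \ref{lem:diagonal} to $\Lambda=T$. If $L=0$, then $W=V^T$ is a vector space. In the remaining case $\dim T=2$ and $L$ is a line. The weights are primitive, so $W$ is the quotient of some $\C^p\oplus\C^q$ by $\C^*$ acting with weights $1$ and $-1$. This action is free away from the origin, and Lemma \ref{lem:diagonal} applies again.
\end{proof}

With Lemma \ref{lem:boundary}, this proves Theorem \ref{theo:main}(i). Now let $E$ be an exceptional divisor over $W$, and $\bar E$ its image over $W/\Gamma$. The inertia group of $E$ is a cyclic subgroup $\langle\gamma\rangle\subset\Gamma$, whose order is the ramification index. By Lemmas \ref{lem:finite} and \ref{lem:lattice},
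\begin{equation}\label{eq:inertia}
\begin{aligned}
A_{W/\Gamma}(\bar E)&>1&&\text{if }\gamma=1,\\
A_{W/\Gamma}(\bar E)&\geq c(\gamma)/2&&\text{if $\gamma$ preserves the open orbit.}
\end{aligned}
\end{equation}
In the second line we may use the toric structure given by any basis of weight vectors.

\subsection{Toric points}

\begin{proof}[Proof of Theorem \ref{theo:toric}]
Here $G=T\rtimes H$. By \eqref{eq:toric}, $V=\bigoplus H^1(N_{D_i})$, as in \cite{Ilten}. Each summand splits into $b_i-1$ lines with distinct weights. So $V$ is a sum of $d=2\rho-8$ lines permuted by $G$, and $H$ preserves the open orbit of $W$.

Suppose that $c(h)\geq2$ for all $h\in H\setminus\{1\}$. By \eqref{eq:inertia}, $W/H$ is of canonical type, and of terminal type if all $c(h)\geq3$. No $h\neq1$ fixes a divisor of $W$ pointwise. Indeed, its fixed locus in the open orbit is empty or of codimension $c(h)$, and fixing a toric divisor would force $c(h)\leq1$. So if some $h$ with $c(h)=2$ has a fixed point in the open orbit, then $W/H$ is singular in codimension two, by the Chevalley--Shephard--Todd theorem.

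\emph{The balanced case.} Then $d\geq3$, so $\rho\geq6$. The rational character space of $W$ is the permutation representation on the $d$ lines minus $M_\Q$. A rotation of order $e$ permutes the lines freely, and $e$ divides $\rho+2$. A reflection preserves a line of $H^1(N_{D_i})$ exactly when it preserves $D_i$ and $b_i$ is even, and then it preserves only the middle line. This happens for two indices $i$ if the reflection is diagonal in a basis of $N$, in which case $\rho$ is even, and for no index otherwise. Hence
$$c(h)=\begin{cases}\rho-6&\text{for $-\Id$ and diagonal reflections,}\\ \rho-5&\text{for other reflections,}\\ (2\rho-8)(1-\frac1e)-2&\text{for rotations of order $e\geq3$.}\end{cases}$$

Every $h$ has a fixed point in the open orbit. This is clear if $\langle h\rangle$ permutes the lines freely. For a diagonal reflection, use the lift $(x,y)\mapsto(x^{-1},-y)$. The two invariant lines are spanned by the \v Cech classes of $\partial/\partial y$ and $\partial/\partial(y^{-1})$. The lift changes the sign of these sections and exchanges the two charts, so it acts trivially on both lines.

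For $\rho\geq7$ we get $c(h)\geq2$ for all $h\neq1$, and equality occurs for some $h$ exactly in cases (a) and (b). For $\rho=6$, the surface $W$ is of terminal type, so $W=\C^2$, and $\Gamma$ acts by monomial matrices. A diagonal matrix with a fixed point in the open orbit is trivial. So $\Gamma$ is trivial or generated by a reflection, and $W/\Gamma$ is smooth.

\emph{The unbalanced case.} If $L=0$, then $W$ is a point. Otherwise the weights generate a half-plane bounded by $L$, and $W$ is the variety of $p\times q$ matrices of rank at most one. We may assume $H\neq1$. As $H$ preserves the half-plane, it is generated by a reflection $h$ acting by $-1$ on $L$. So $p=q$, and in suitable bases $h$ acts on $W$ by transposition. We have $\dim W=2p-1$ and $c(h)=p-1$. The quotient is $\C$ for $p=1$ and $\C^3$ for $p=2$. For $p\geq3$ the second paragraph applies, and the only exception is $p=3$. This is case (c).

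It remains to find $\rho$ in that case. Let $u\in N$ be the primitive vector defining the half-plane. Every centre of $X\to S_6$ corresponds to a cone containing $u$. So the smallest cone containing $-u$ in the fan of $S_6$ is not subdivided. It is preserved by $h$, so $-u$ is a ray generator of that fan or the sum of two adjacent ones. By central symmetry the same holds for $u$. Thus all centres but at most one lie on the divisor of $u$, and these are the centres that give a weight in $L$. Hence $\rho-4\in\{2p,2p+1\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:foldable}]
We may assume $V\neq0$. The weights span $M_\R$ and each orbit of a rotation has sum zero, so $X$ is balanced. The variety $W$ is Gorenstein by \cite[Theorem 1.5]{Tip}. We saw that $W/H$ is smooth if $\rho=6$, and that $W\to W/H$ is \'etale in codimension one if $\rho\geq7$. So $W/H$ is $\Q$-Gorenstein. The previous proof applies to any subgroup $H$. The whole group $\Aut(N,\Sigma)$ falls in case (a) if $\rho=7$. If $\rho=8$, the rotation has order dividing $10$, so it is $-\Id$ and we are in case (b).
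\end{proof}

\subsection{Components of large dimension}

\begin{proof}[Proof of Theorem \ref{theo:main}(ii)]
The exceptions in Theorem \ref{theo:toric} have dimension at most $6$, so we may assume $\dim T\leq1$. Let $E$ and $\gamma$ be as in \eqref{eq:inertia}. We must show $A_{W/\Gamma}(\bar E)>1$, and may assume $\gamma\neq1$. The map $W/\langle\gamma\rangle\to W/\Gamma$ is unramified at the image of $E$. So by Lemma \ref{lem:finite} it is also enough to prove the inequality on $W/\langle\gamma\rangle$. Lift $\gamma$ to $g\in G$.

\emph{Case 1: $g$ does not commute with $T$.} Then $T\simeq\C^*$, and $g$ exchanges the positive and negative weight parts $V_\pm$, of common dimension $p$. By Lemma \ref{lem:count}, $2p\geq\rho-5$, which is positive since $\dim V\geq13$. So $X$ is balanced, whence $\rho\geq12$ and $p\geq4$. Take eigenbases of $V^T$ for $g$ and of $V_+$ for $\langle T,g^2\rangle$, and transport the latter to $V_-$ by $g$. Then $g$ permutes the coordinate lines by $p$ transpositions. Thus $c(\gamma)=p-1\geq3$, and \eqref{eq:inertia} applies.

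\emph{Case 2: $g$ commutes with $T$ and $X$ is balanced.} Then $\rho\geq12$ and $\Lambda=\langle T,g\rangle$ is diagonalisable. By Lemma \ref{lem:nearby} and Proposition \ref{prop:age}, Lemma \ref{lem:diagonal} applies to $V\git\Lambda=W/\langle\gamma\rangle$.

\emph{Case 3: $g$ commutes with $T$ and $X$ is not balanced.} Then $T\simeq\C^*$ and $W=V^T$. By Lemma \ref{lem:diagonal}, it suffices to show that each non-trivial power of $\gamma$, still denoted $\gamma$, has age $>1$ on $V^T$.

Let $\tilde X\to X$ be the minimal resolution of the rational quotient map to $B=\P^1$. Its centres are isolated fixed points of $T$, so $H^1(T\tilde X)^T=V^T$ by \eqref{eq:blowup}. The ruling $\tilde X\to B$ has two sections $S_1,S_2$ fixed by $T$, and its fibres are chains. The element $g$ preserves each $S_i$, so a power of $g$ that preserves a fibre preserves its components. Take $D$ to be the union of the $S_i$ and the singular fibres. In \eqref{eq:base}, the bundle $\mathcal L$ is trivialised by the generator of $T$. Hence $H^1(T\tilde X(-\log D))=Q$, and $|Z|\geq3$ because $h^0(T\tilde X)=1$. By \eqref{eq:log}, $V^T\simeq Q\oplus\bigoplus_bV_b^T$.

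A singular fibre $F_b$ comes from a smooth one by $n_b\geq1$ blow-ups on $S_1\cup S_2$, followed by blow-ups of nodes. Each of the former but the first adds a copy of $T_bB$ to $V_b$. The latter add only non-zero weights of $T$. So, as a virtual representation of $g$,
$$V^T=\sum_{b\in Z}n_b\,T_bB-H^0(TB),\qquad k:=\sum_bn_b=\dim W+3\geq16.$$
In particular $g$ has order $m\geq2$ on $B$. Write $mq$ for the sum of the $n_b$ over the non-fixed points. Then $q\geq1$ since $|Z|\geq3$, and
$$\age(\gamma,V^T)\geq q\,\frac{m-1}2+\frac{k-mq}m-1.$$
For $m=2$ this is at least $\frac k4-1>1$. For $m\geq3$ it is at least $\frac{m-3}2+\frac{16}m-1>1$.

Lemma \ref{lem:boundary} now concludes the proof.
\end{proof}

\subsection{Examples}\label{sec:examples}

\subsubsection{A non-terminal point in dimension $12$}
Let $S$ be a general del Pezzo surface of degree $1$. Its automorphism group is generated by the Bertini involution $\beta$, which acts trivially on the $8$-dimensional space $H^1(TS)$. Let $\pi:X\to S$ be the blow-up of two distinct points $p$ and $\beta(p)$, with exceptional curves $E_1,E_2$. The surface $S$ is K\"ahler--Einstein \cite{Tian} and has no vector field. By Arezzo and Pacard's theorem \cite{AP}, the class $\Om=\pi^*c_1(S)-\ep(E_1+E_2)$ contains a cscK metric for small $\ep>0$, which we may take rational.

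An automorphism preserving $\Om$ preserves $\Om-c_1(X)=(1-\ep)(E_1+E_2)$, so it descends to $S$. Hence $G=\langle\beta\rangle$. By \eqref{eq:blowup}, $\beta$ acts on $V\simeq\C^{12}$ with exactly two eigenvalues $-1$. This proves Theorem \ref{theo:main}(iii).

\subsubsection{Points that are not $\Q$-Gorenstein}
Fix a boundary curve $C$ of $S_6$ and integers $2\leq p<q$. Blow up $p$ times one torus fixed point of $C$ and $q$ times the other, always on the strict transform of $C$. The resulting toric surface is cscK by Proposition \ref{prop:intro}. The weights tangent to $C$ span $L$, and the normal ones lie on one side of it. As $p\neq q$, we have $H=1$. So $\cM$ is locally the cone over the Segre embedding of $\P^{p-1}\times\P^{q-1}$, which is not $\Q$-Gorenstein. Thus no bound on the dimension allows one to replace ``of terminal type'' by ``terminal'' in Theorem \ref{theo:main}.

\begin{remark}
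An example of a non $\Q$-Gorenstein quotient $V\git T$ is proposed in \cite[Section 4.5]{Tip}, with weights $(1,0)$, $(-1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$, $(1,-1)$. Their sum is not zero. However, in an invariant monomial the exponent for $(0,1)$ is the sum of the last two exponents, so it can be eliminated. The quotient is then $\C\times\{xy=zw\}$, which is Gorenstein.
\end{remark}

\section{Discussion and perspectives}\label{sec:discussion}

Theorem \ref{theo:main} confines the points that are not of terminal type to the components of dimension at most $12$, and Theorem \ref{theo:toric} lists the toric ones. We have not classified the others. This would require taking into account the automorphisms that act on $H^1(X,TX)$ as reflections, which Proposition \ref{prop:age} rules out only for $\rho\geq12$. Also, the classes in Proposition \ref{prop:intro} come from the implicit function theorem and need not be rational. This leaves two questions:
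\begin{enumerate}
\item Which components of $\cM$ parametrising rational surfaces, of dimension at most $12$, are of canonical type?
\item Does every iterated toric blow-up of $S_6$ carry a cscK metric in the first Chern class of an ample line bundle?
\end{enumerate}

\end{document}
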